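\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{bproblem}{Boundary Covariogram Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\Hm}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dvs}{div}

\title{Determination of a Planar Convex Body\\ by the Autocorrelation of its Boundary}
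\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose two independent random points uniformly on the boundary of a planar
convex body $K$. Averkov and Bianchi asked whether the distribution of their
difference determines $K$, up to translations and reflections in a point, and
whether the same holds when length is measured in an arbitrary seminorm. For
Euclidean length this is the phase retrieval problem for the arc length
measure of a closed convex curve. We answer both questions in the affirmative.
No regularity of the boundary is assumed, and the seminorm need not be known.

\medskip\noindent
\emph{2020 Mathematics Subject Classification.} Primary 52A10; Secondary
60D05, 42B10, 52A22, 32A15

\smallskip\noindent
\emph{Key words and phrases.} Autocorrelation, convex curve, covariogram,
geometric tomography, inscribed parallelogram, Monge--Amp\`ere equation, phase
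retrieval
\end{abstract}

\section{Introduction}

Let $K$ be a convex body in the Euclidean plane $\E^2$, that is, a compact
convex set with interior points. Fix a seminorm $\|\cdot\|$ on $\E^2$ which is
not identically zero, and let $\mu_K$ be the measure on $\bd K$ assigning to
each arc its length in this seminorm. We call the measure
\[
  \gamma_K:=\mu_K*\mu_{-K}
\]
the \emph{boundary covariogram} of $K$. The name refers to Matheron's
\emph{covariogram} $g_K:=\mathbf 1_K*\mathbf 1_{-K}$, whose value at $x$ is the
area of $K\cap(K+x)$. Neither $g_K$ nor $\gamma_K$ distinguishes $K$ from its
translates or from its reflections in a point. The following problem is among
the open questions at the end of the paper \cite{AB15} by Averkov and Bianchi.
It is asked there for Euclidean length and for arbitrary seminorms, in the
probabilistic form P1 below.

\begin{bproblem}
Is a planar convex body $K$ determined by $\gamma_K$, up to translations and
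point reflections?
\end{bproblem}

We solve it in full generality.

\begin{theorem}\label{main}
Let $K$ and $L$ be planar convex bodies, and let $\mu_K$ and $\mu_L$ be formed
with two nonzero seminorms, which may differ. If $\gamma_K=\gamma_L$, then $L$
is a translate of $K$ or of $-K$.
\end{theorem}

The theorem settles each of the following problems.
\begin{enumerate}[{P}1.]
\item Recover $K$ from the distribution of $Y_1-Y_2$, where $Y_1,Y_2$ are
independent random points of $\bd K$, distributed proportionally to $\mu_K$.
\item Recover $K$ from the modulus of the Fourier transform of $\mu_K$.
\end{enumerate}
Indeed, the distribution in P1 is a multiple of $\gamma_K$, and the unknown
factor can be absorbed in the seminorm. The square of the modulus in P2 is the
Fourier transform of $\gamma_K$. For Euclidean length, P2 asks for the shape of
a thin homogeneous convex shell in the plane, given its diffraction pattern,
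and $\gamma_K$ is the one-particle version of the surface--surface correlation
function of materials science \cite{Tor}. In this case the competitor need not
be assumed convex.

\begin{corollary}\label{jordan}
Let $K$ be a planar convex body and $\Gamma$ a rectifiable Jordan curve. If the
Fourier transforms of the Euclidean arc length measures of $\Gamma$ and $\bd K$
have equal modulus, then $\Gamma$ is a translate of $\bd K$ or of $-\bd K$.
\end{corollary}

The corresponding question for $g_K$ goes back to Matheron \cite{Mat}. In the
plane it was answered positively by Nagel \cite{Nag} for polygons, by Bianchi,
Segala and Vol\v{c}i\v{c} \cite{BSV} for bodies of class $C^2_+$, by Bianchi
\cite{Bi05} for bodies with a corner or an edge, and by Averkov and Bianchi
\cite{AB09} in the remaining case. Counterexamples in dimension four and higher
are given in \cite{Bi05}, and Liu, Lu, Sun and Yang \cite{LLSY} recently
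obtained a positive answer in dimension three. A survey is \cite{Bi23}. The
mixed problem, with one random point in $K$ and one on $\bd K$, is treated in
\cite{AB15} for polygons and for centrally symmetric bodies. Jaming and
P\'erez-Esteva \cite{JP} studied phase retrieval for an unknown density on a
known circle. We know of no earlier result on the boundary covariogram problem,
even for polygons or smooth curves.

The proof in \cite{AB09} rests on the parallelogram inscribed in $K$ with one
side a translate of $[o,x]$. The gradient of $g_K$ at $x$ gives its other side,
and the Hessian is expressed by the unit normals $u_1,\dots,u_4$ at its
vertices. From this an unordered pair of normals is recovered, and a
connectedness argument fixes the order. If $K$ is strictly convex and of class
$C^1$, the Euclidean $\gamma_K$ has density
$1/\det(u_1,u_2)+1/\det(u_3,u_4)$ at $x$. So the same parallelogram is
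involved, but its second side can no longer be read off.

We take from \cite{AB09} the parallelogram calculus,
which we apply to the difference body $K+(-K)$. There the Monge--Amp\`ere
equation of \cite{AB09} says that passing from one side of the parallelogram to
the other preserves area. This gives the estimate which frees the proof from
regularity assumptions. Our proof also resembles theirs in recovering an unordered
pair and then ordering it by connectedness. Our pair consists of the amplitudes
which two opposite boundary points contribute to the Fourier transform, and the
connected set is the half-line of frequencies.

For $\zeta\in\C^2$ put
\[
  F(\zeta):=\int e^{\sprod{\zeta}{x}}\dd\mu_K(x),\qquad
  G(\zeta):=\int e^{\sprod{\zeta}{x}}\dd\mu_L(x),
\]
and write $f^-(\zeta):=f(-\zeta)$ for any function $f$. Theorem~\ref{main}
follows from three statements, in each of which $\gamma_K=\gamma_L$ is assumed.

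\begin{proposition}\label{factor}
There are entire functions $a,b$ of exponential type on $\C^2$, real on
$\real^2$, such that $F=ab$ and $G=ab^-$.
\end{proposition}

\begin{proposition}\label{discs}
If $K$ is not centrally symmetric, there are $u_0\in\Sph$ and $\eps\in(0,1)$
with the following property.
\begin{enumerate}
\item[\rm(Z)] For each $\sigma>0$ and all sufficiently large $R$ there exist
$u\in\Sph$ with $|u-u_0|\le\sigma$ and $r\in[R,(1+\sigma)R]$ such that one of
the functions $\lambda\mapsto a(\lambda u)$, $\lambda\mapsto b(\lambda u)$ has
no zero in the disc $|\lambda-ir|\le\eps r$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{bodies}
If {\rm(Z)} holds for some $u_0$ and $\eps$, then $L$ is a translate of $K$ or
of $-K$.
\end{proposition}

If $K$ or $L$ is not centrally symmetric, these propositions give the theorem,
possibly after exchanging $K$ and $L$. If both are centrally symmetric, then
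each is a translate of half the convex hull of $\supp\gamma_K$; see
Section~\ref{prelim}.

Factorizations as in Proposition~\ref{factor} are classical in phase retrieval
\cite{Ros}. The version for characteristic functions is
\cite[Lemma~3.1]{LLSY}, and our proof is modelled on theirs. The rest of
\cite{LLSY} works with $L^2$ norms of characteristic functions, which have no
direct counterpart for $\mu_K$. The idea of resolving the reflection ambiguity
through the position of complex zeros is due to Bianchi \cite{Bi16}, who used
Kobayashi's asymptotics \cite{Kob} for very smooth bodies. Those asymptotics
fail for general bodies, and Proposition~\ref{discs} replaces them. It is the
main step, and its proof is outlined at the start of Section~\ref{heart}.

Our argument leaves the following questions open.
\begin{enumerate}
\item Does the autocorrelation of the surface measure determine a convex body
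in dimension three and higher?
\item Is the determination in Theorem~\ref{main} stable, with an explicit rate?
\item Which bodies are determined by the restriction of $\gamma_K$ to a
neighborhood of the origin?
\end{enumerate}

\section{Preliminaries}\label{prelim}

We write $o$ for the origin, $\Sph$ for the unit circle, $V_2$ for area, $\Hm$
for Euclidean length, and $\Rot$ for the counterclockwise rotation by a right
angle. The scalar product is extended bilinearly to $\C^2$. As in \cite{Sch},
$h_K$ is the support function of $K$ and $S_K$ its length measure on $\Sph$.
The measure $S_K$ has centroid $o$ and determines $K$ up to translation. The
difference body $DK:=K+(-K)$ satisfies $S_{DK}=S_K+S_{-K}$. If $n(x)$ is the
outer unit normal at $x\in\bd K$, then
\[
  \dd\mu_K=w(n)\dd\Hm,\qquad w(n):=\|\Rot n\|.
\]
The function $w$ is even and vanishes at no more than one pair of antipodal
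points. An arc of $\mu_K$-measure zero is therefore a segment, and
$\conv\supp\mu_K=K$. Consequently $\conv\supp\gamma_K=DK$, and
\begin{equation}\label{growth}
  |F(\zeta)|\le F(o)\,e^{h_K(\re\zeta)},\qquad
  \lim_{R\to\infty}R^{-1}\log F(Rv)=h_K(v)\quad(v\in\real^2).
\end{equation}
The same holds for $G$ and $L$.

\begin{proof}[Derivation of Corollary~\ref{jordan} from Theorem~\ref{main}]
The two arc length measures have the same autocorrelation. Its total mass shows
that $\Gamma$ and $\bd K$ have equal length. Its support shows that
$L:=\conv\Gamma$ and $K$ have the same difference body, hence the same
perimeter. A Jordan curve whose length is the perimeter of its convex hull is
the boundary of that hull. So $\Gamma=\bd L$, and Theorem~\ref{main} applies.
\end{proof}

From now on $\gamma_K=\gamma_L$. Then $FF^-=GG^-$ and $F(o)=G(o)>0$. We put
\[
  Z:=DK=DL,\qquad \rho(u):=\tfrac12h_Z(u),\qquad
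  \delta_0:=\tfrac12\min_{\Sph}\rho .
\]
The letter $C$ denotes positive constants which depend only on $K$, $L$ and the
seminorms, and which may change from line to line.

We use the following standard facts; see \cite[Chapters~1 and~3]{LG} and
\cite[Section~3.2]{Hor94}.
\begin{enumerate}[{(A}1{)}]
\item (Lelong, Stoll) An effective divisor in $\C^2$ which is majorized by the
divisor of a nonzero entire function of exponential type is the divisor of an
entire function of order at most one.
\item If a quotient of two entire functions of order at most one is entire, it
has order at most one. The same holds for exponential type. An entire function
of order at most one without zeros is the exponential of an affine function.
\item Let $p_j$ be plurisubharmonic on $\C^k$, locally uniformly bounded above,
and suppose that $p_j(o)$ is bounded below. Then a subsequence converges in
$\Lloc$ to a plurisubharmonic function $p$. Along it,
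$\limsup p_j(\zeta_j)\le p(\zeta)$ whenever $\zeta_j\to\zeta$.
\item (Phragm\'en--Lindel\"of) Let $p$ be subharmonic on $\C$ and bounded above
by a multiple of $1+|\lambda|$. If $p\le0$ on $i\real$ and
$\limsup_{t\to+\infty}p(t)/t\le k$, then $p(\lambda)\le k\re\lambda$ for
$\re\lambda\ge0$.
\end{enumerate}

\section{Inscribed parallelograms and shallow chords}\label{chords}

Let $N$ be a strictly convex planar body of class $C^1$ and let
$x\in\intr DN\setminus\{o\}$. Exactly two chords of $N$ are translates of
$[o,x]$. Label their endpoints $p_1,\dots,p_4$ counterclockwise so that
$x=p_1-p_2=p_4-p_3$. They span an inscribed parallelogram, whose other side is
$D(x):=p_1-p_4$.

\begin{theorem}[Averkov and Bianchi {\cite[Sections~3 and~4]{AB09}}]\label{AB}
The function $g_N$ is of class $C^2$ on $\intr DN\setminus\{o\}$, and
$\nabla g_N(x)=\Rot D(x)$ there. The body $N$ is centrally symmetric if and
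only if the Hessian of $g_N$ has determinant $-1$ throughout this set.
\end{theorem}

For $u\in\Sph$ and $0\le\delta\le h_Z(u)$ let $\ell(u,\delta)$ be the length of
the chord $\{z\in Z:\sprod zu=h_Z(u)-\delta\}$. We call $\delta$ the
\emph{depth} of this chord. Since $Z=-Z$, the function $\ell(u,\cdot)$ is
concave and nondecreasing. Hence
\begin{equation}\label{concave}
  \delta\le C\,\ell(u,\delta),\qquad
  \ell(u,M\delta)\le M\,\ell(u,\delta)\quad(M\ge1,\ M\delta\le h_Z(u)).
\end{equation}
Each of $K,-K,L,-L$ has a translate contained in $Z$ and touching $\bd Z$ at a
point with normal $u$. Thus $\ell(u,\delta)$ bounds the chords of $K$ and $L$
at depth $\delta$, both in direction $u$ and in direction $-u$.

A bound $\int\ell(u,\delta)^2\dd u=O(\delta)$ underlies Podkorytov's theorem on
the average decay of Fourier transforms of convex curves \cite{Pod}. We need a
version which is local in $u$, with an absolute constant.

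\begin{lemma}\label{caps}
For every continuous $\chi\ge0$ on $\Sph$,
\[
  \limsup_{\delta\to0}\frac1\delta\int_{\Sph}\chi(u)\,\ell(u,\delta)^2\dd u
  \le 8\int_{\Sph}\chi\dd S_Z .
\]
\end{lemma}

\begin{proof}
For closed $I\subseteq\Sph$ and $0<\delta\le\delta_0$ consider the compact set
\[
  T(I,\delta):=\{z\in Z:\ \sprod zu\ge h_Z(u)-\delta\text{ for some }u\in I\}.
\]
We first show that
\begin{equation}\label{areapres}
  \int_I\ell(u,\delta)^2\dd u\le 8\,V_2(T(I,\delta)).
\end{equation}
Suppose that $Z$ is strictly convex and of class $C^1$. The set
\[
  X:=\{-s\Rot u:\ u\in I,\ 0<s\le\ell(u,\delta)\}
\]
lies in $\intr DZ\setminus\{o\}$ and has area $\frac12\int_I\ell(u,\delta)^2\dd
u$. For $x=-s\Rot u\in X$, the side $[p_1,p_2]$ of the inscribed parallelogram
is a chord orthogonal to $u$ of depth at most $\delta$. By symmetry
$p_4=-p_2$, so $D(x)=p_1+p_2\in2\,T(I,\delta)$. The map $D$ is injective,
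because $D(x)$ determines the parallelogram and $\det(x,D(x))>0$. By
Theorem~\ref{AB} its Jacobian has modulus one. Hence
$V_2(X)\le4V_2(T(I,\delta))$, which is \eqref{areapres}.

A general $Z$ is a limit of $o$-symmetric strictly convex bodies of class
$C^1$. Under this limit $\ell(u,\delta)$ converges and $V_2(T(I,\delta))$ is
upper semicontinuous. So \eqref{areapres} remains true.

As $\delta\downarrow0$, the sets $T(I,\delta)$ decrease to the compact set of
boundary points with an outer normal in $I$, which has length $S_Z(I)$. Let
$E_\delta$ consist of the points of $\bd Z$ within distance $\delta$ of
$T(I,\delta)$. Then $\Hm(E_\delta)\to S_Z(I)$.

A point $z\in T(I,\delta)$ has some distance $s\le\delta$ from $\bd Z$,
attained at a point $y\in E_\delta$. Moreover, $z$ is the metric projection of
$y$ onto the inner parallel body of $Z$ at distance $s$. Metric projections are
$1$-Lipschitz, so the coarea formula gives
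$V_2(T(I,\delta))\le\delta\,\Hm(E_\delta)$. Thus
$\delta^{-1}\int_I\ell(u,\delta)^2\dd u$ is at most $8S_Z(\Sph)$, and its upper
limit is at most $8S_Z(I)$. Apply this to $I=\{\chi\ge t\}$, integrate over
$t>0$, and use Fatou's lemma.
\end{proof}

\section{Factorization and growth of the factors}\label{factors}

\begin{proof}[Proof of Proposition~\ref{factor}]
Let $\mathcal D$ be the positive part of the divisor $\dvs F-\dvs G$. Since
$FF^-=GG^-$, the negative part is the reflection of $\mathcal D$ in $o$. By
(A1) there is an entire function $b_0$ of order at most one with divisor
$\mathcal D$. We normalize it by $b_0(o)=1$ and $\nabla b_0(o)=o$, which makes
it unique by (A2). As $\mathcal D$ is invariant under conjugation, $b_0$ is
real on $\real^2$.

The function $Fb_0^-/(Gb_0)$ is entire, has no zeros, is real on $\real^2$, and
equals $1$ at $o$. By (A2) it is $e^{2\sprod v\zeta}$ for some $v\in\real^2$.
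Then $b:=e^{\sprod v\zeta}b_0$ and $a:=F/b$ are entire and satisfy $F=ab$,
$G=ab^-$.

Let $|\zeta|=1$ and let $\lambda_k$ be the zeros of $\lambda\mapsto
b(\lambda\zeta)$. They are among the zeros of $\lambda\mapsto F(\lambda\zeta)$.
By Jensen's formula at most $Ct$ of them satisfy $|\lambda_k|\le t$, for every
$t>0$. Hadamard's theorem gives
$b(\lambda\zeta)b(-\lambda\zeta)=\prod_k(1-\lambda^2/\lambda_k^2)$, and this is
at most $e^{C|\lambda|}$ in modulus. So $bb^-$ is of exponential type. By (A2)
so are $b^2=bb^-F/G$, $b$ and $a$.
\end{proof}

We study $a$ and $b$ through their scaling limits, in the manner of
\cite[Chapter~16]{Hor83}. Fix $C_1$ such that $\log|a|$ and $\log|b|$ are at
most $C_1(1+|\zeta|)$, and put
\[
  \alpha_R(\zeta):=R^{-1}\log|a(R\zeta)|,\qquad
  \beta_R(\zeta):=R^{-1}\log|b(R\zeta)|.
\]
Call a pair $(\alpha,\beta)$ of plurisubharmonic functions on $\C^2$
\emph{admissible} if both functions vanish at $o$, are at most $C_1|\zeta|$,
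are invariant under conjugation, and satisfy
\begin{equation}\label{adm}
  \alpha(\zeta)+\beta(\zeta)\le h_K(\re\zeta),\qquad
  \alpha(\zeta)+\beta(-\zeta)\le h_L(\re\zeta),
\end{equation}
with equality for $\zeta\in\real^2$.

\begin{lemma}\label{limits}
The following statements hold.
\begin{enumerate}[I.]
\item There are $R_j\to\infty$ such that $(\alpha_{R_j},\beta_{R_j})$ converges
in $\Lloc$ to an admissible pair. Every sequence of admissible pairs has a
subsequence converging in $\Lloc$ to an admissible pair.
\item Let $(\alpha,\beta)$ be admissible and $v\in\real^2$. For
$\re\lambda\ne0$ the functions $\alpha(\lambda v)$ and $\beta(\lambda v)$ are
harmonic in $\lambda$, and their sum is $h_K((\re\lambda)v)$.
\item Let $(\alpha,\beta)$ be the limit of $(\alpha_{R_j},\beta_{R_j})$ in
Part~I, and let $u_j\to u$ in $\Sph$. Then
$\alpha_{R_j}(\lambda u_j)\to\alpha(\lambda u)$ and
$\beta_{R_j}(\lambda u_j)\to\beta(\lambda u)$ in $\Lloc(\C)$.
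\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part I:} Limits exist by (A3). The upper bounds, which for
$(\alpha_R,\beta_R)$ come from \eqref{growth}, pass to the limit almost
everywhere. They then hold everywhere by the sub-mean value inequality. The
reverse inequalities at $o$ and on $\real^2$ follow from the last assertion of
(A3), together with \eqref{growth}.

\emph{Part II:} In the half-plane $\re\lambda>0$ the function
$\alpha(\lambda v)+\beta(\lambda v)-h_K(v)\re\lambda$ is subharmonic and
nonpositive, and it vanishes at $\lambda=1$. So it vanishes identically. Two
subharmonic functions with harmonic sum are harmonic. For the other half-plane
replace $v$ by $-v$.

\emph{Part III:} By (A3) it suffices to identify the limits
$\tilde\alpha,\tilde\beta$ of a convergent subsequence. Again by (A3),
$\tilde\alpha(\lambda)\le\alpha(\lambda u)$ and
$\tilde\beta(\lambda)\le\beta(\lambda u)$ almost everywhere. Since
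$|\log F(\pm Ru_j)-\log F(\pm Ru)|\le CR|u_j-u|$, (A3) and \eqref{growth} also
give $\tilde\alpha(\pm1)+\tilde\beta(\pm1)\ge h_K(\pm u)$. The argument of
Part~II now shows that $\tilde\alpha+\tilde\beta=h_K((\re\lambda)u)$ off the
imaginary axis. So both inequalities are equalities almost everywhere.
\end{proof}

\begin{lemma}\label{oneline}
Let $(\alpha,\beta)$ be admissible and $u_0\in\Sph$. If
$\lambda\mapsto\beta(\lambda u_0)$ is harmonic on $\C$, then $L$ is a translate
of $K$. If $\lambda\mapsto\alpha(\lambda u_0)$ is harmonic on $\C$, then $L$ is
a translate of $-K$.
\end{lemma}

\begin{proof}
The pair $(\beta,\alpha)$ is admissible for $K$ and $-L$, so it suffices to
prove the first assertion. By Liouville's theorem $\beta(\lambda
u_0)=k\re\lambda$ for some real $k$. For $T>1$ put
\[
  \beta^T(\zeta):=\frac1{\log T}\int_1^T\frac{\beta(t\zeta)}{t}\,\frac{\dd t}{t},
\]
and define $\alpha^T$ in the same way. These pairs are admissible. Let
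$(\alpha^*,\beta^*)$ be an admissible limit of them along a sequence
$T\to\infty$.

The functions $\beta(t\,\cdot)/t$ form a bounded family in $\Lloc$, by
Lemma~\ref{limits}. Hence $\beta^T(s\,\cdot)/s-\beta^T\to0$ in $\Lloc$ for each
$s>0$, and $\beta^*$ is positively homogeneous of degree one. By (A3),
\[
  \beta^*(\pm u_0)\ge\pm k,\qquad \alpha^*(\pm u_0)\ge h_K(\pm u_0)\mp k .
\]
In view of \eqref{adm} these are equalities. Thus
\begin{equation}\label{flat}
  \beta^*(u_0)+\beta^*(-u_0)=0 .
\end{equation}

We claim that $\beta^*$ is convex on $\real^2$. For real $y$, the function
$\beta^*(\lambda y)$ is harmonic and homogeneous in each half-plane
$\pm\re\lambda>0$, and it is invariant under conjugation. So in each of them it
is a multiple of $\re\lambda$. The sub-mean value inequality at $\lambda=i$
yields $\beta^*(iy)\le0$.

For $v,y\in\real^2$ apply (A4) to $p(\lambda):=\beta^*(iy+\lambda v)$. It is
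nonpositive on $i\real$. Also $p(t)/t=\beta^*(v+iy/t)$ has upper limit at most
$\beta^*(v)$, by upper semicontinuity. Hence $\beta^*(v+iy)\le\beta^*(v)$. It
follows that
\[
  \beta^*(\re\zeta)=\sup_{y\in\real^2}\beta^*(\zeta+iy).
\]
This function of $\zeta$ is upper semicontinuous and a supremum of
plurisubharmonic functions, so it is plurisubharmonic. As it depends only on
$\re\zeta$, it is convex. This proves the claim.

On $\real^2$ the function $\beta^*$ is finite, by the equality in \eqref{adm}.
So it is the support function of a compact convex set $B$. By \eqref{flat}, $B$
is a segment or a point, and therefore $-B$ is a translate of $B$. Subtracting
the equalities in \eqref{adm}, we see that $h_K-h_L=h_B-h_{-B}$ is linear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bodies}]
Take $R_j$ and $(\alpha,\beta)$ from Lemma~\ref{limits}. Let $U_\alpha$ be the
set of $s>0$ such that $\alpha(\lambda u_0)$ is harmonic near $\lambda=is$, and
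define $U_\beta$ likewise. These sets are open. They are disjoint, because
$h_K((\re\lambda)u_0)$ is not harmonic near any point of $i\real$.

Fix $s>0$. Apply (Z) with $R=sR_j$ and with $\sigma$ tending to zero slowly
enough. We obtain $u_j\to u_0$ and $r_j$ with $r_j/R_j\to s$ such that one of
$\alpha_{R_j}(\lambda u_j)$, $\beta_{R_j}(\lambda u_j)$ is harmonic for
$|\lambda-ir_j/R_j|<\eps r_j/R_j$. The same alternative occurs for infinitely
many $j$. By Lemma~\ref{limits} (Part~III), $s\in U_\alpha\cup U_\beta$.

Since $(0,\infty)$ is connected, it coincides with one of the two sets, say
with $U_\beta$. By conjugation and Lemma~\ref{limits} (Part~II),
$\beta(\lambda u_0)$ is harmonic for $\lambda\ne0$. Its Riesz measure has no
atom at $0$, since $\beta(o)$ is finite. So it is harmonic on $\C$, and
Lemma~\ref{oneline} applies. The case of $U_\alpha$ is identical.
\end{proof}

\section{Determination of a pair of amplitudes}\label{heart}

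We outline the proof of Proposition~\ref{discs}. Near $\lambda=ir$, the
function $F(\lambda u)$ is approximately a sum of two exponentials, produced by
the boundary of $K$ near the normals $u$ and $-u$. The error is controlled by
the chord function $\ell$ (Lemma~\ref{twoterm}). The data determine the moduli
of the two amplitudes as an unordered pair, up to this error. If the moduli
differ by more than three times the error, then the nearby zeros of $F$ all lie
on one side of the imaginary axis, and so do those of $G$. This forces $a$ or
$b$ to have no zeros there (Lemma~\ref{pair}).

It remains to find such pairs $(r,u)$ at every large scale, with $u$ close to a
fixed direction. For an irregular body we cannot prescribe $u$, so we average
over it. The mean difference of the squared moduli is governed by $S_K-S_{-K}$
(Lemma~\ref{energy}). By Lemma~\ref{caps}, the mean error is too small to
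account for it.

Call $u\in\Sph$ \emph{regular} if it is not normal to an edge of $Z$. All but
countably many $u$ are regular, and for these neither $K$ nor $L$ has an edge
orthogonal to $u$. Put $c_K(u):=\frac12(h_K(u)-h_K(-u))$, define $c_L$
likewise, and let
\[
  \Phi(\lambda):=e^{-c_K(u)\lambda}F(\lambda u),\qquad
  \Psi(\lambda):=e^{-c_L(u)\lambda}G(\lambda u).
\]
Then $|\Phi|=|\Psi|$ on $i\real$. We abbreviate $\rho(u)$ and $\ell(u,\delta)$
to $\rho$ and $\ell(\delta)$.

\begin{lemma}\label{twoterm}
There is a constant $C_0$, depending only on $K$, $L$ and the seminorms, with
the following property. Let $u$ be regular, $M\ge2$, $r\ge M/\delta_0$, and
$\eta:=C_0\,\ell(M/r)/M$. Then there are $A_\pm,B_\pm\in\C$ of modulus at most
$C_0\,\ell(1/r)$ such that, for $|\lambda-ir|\le r/M^2$,
\begin{align}
  |\Phi(\lambda)-A_+e^{\rho\lambda}-A_-e^{-\rho\lambda}|
    &\le\eta\,e^{\rho|\re\lambda|},\label{approxF}\\
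  |\Psi(\lambda)-B_+e^{\rho\lambda}-B_-e^{-\rho\lambda}|
    &\le\eta\,e^{\rho|\re\lambda|}.\label{approxG}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat $K$. Its boundary consists of the two graphs
$t\mapsto(c_K(u)+t)u+f_k(t)\Rot u$, $|t|\le\rho$, where $f_1$ is concave and
$f_2$ is convex. The chord length $f:=f_1-f_2$ is concave and vanishes at
$\pm\rho$. With primes denoting right derivatives,
\[
  \Phi(\lambda)=\int_{-\rho}^{\rho}e^{\lambda t}m(t)\dd t,\qquad
  m:=\|u+f_1'\Rot u\|+\|u+f_2'\Rot u\|.
\]
For $t\ge0$, convexity gives $f_1'\le C$ and $f_2'\ge-C$, so
$|f_1'|+|f_2'|\le C-f'$. In the same way $|f_1'|+|f_2'|\le C+f'$ for $t\le0$.
Let $0<\delta\le\delta_0$. From $f(\pm(\rho-\delta))\le\ell(\delta)$ and
\eqref{concave} we get
\begin{equation}\label{head}
  \int_{\rho-\delta\le|t|\le\rho}m(t)\dd t\le C\,\ell(\delta).
\end{equation}

On $J_\delta:=[-\rho+\delta,\rho-\delta]$ concavity gives
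$|f'|\le\ell(\delta)/\delta$. The seminorm is Lipschitz, and $f_1',f_2'$ are
monotone in opposite senses. So the variation of $m$ on $J_\delta$ is at most
$C$ times that of the monotone function $f'$. Thus both the supremum and the
variation of $m$ on $J_\delta$ are at most $C\ell(\delta)/\delta$. Integration
by parts yields, for each interval $J\subseteq J_\delta$,
\begin{equation}\label{tail}
  \Bigl|\int_Je^{\lambda t}m(t)\dd t\Bigr|
  \le C\,\frac{\ell(\delta)}{\delta|\lambda|}\,e^{\rho|\re\lambda|}.
\end{equation}

Now take $\delta=M/r$. The two end intervals contribute
$e^{\pm\rho\lambda}H_\pm(\lambda)$ to $\Phi(\lambda)$, where
\[
  H_\pm(\lambda):=\int_0^\delta e^{\mp\lambda s}\,m(\pm(\rho-s))\dd s .
\]
Put $A_\pm:=H_\pm(ir)$. If $|\lambda-ir|\le r/M^2$ and $0\le s\le\delta$, then
$|e^{\mp\lambda s}-e^{\mp irs}|\le2/M$. So
$|H_\pm(\lambda)-A_\pm|\le C\ell(\delta)/M$ by \eqref{head}. Since
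$\delta|\lambda|\ge M/2$, estimate \eqref{tail} with $J=J_\delta$ completes the
proof of \eqref{approxF}.

Finally, split the integral defining $A_\pm$ at $s=1/r$. Estimates \eqref{head}
and \eqref{tail}, with $1/r$ in place of $\delta$ and $\lambda=ir$, give
$|A_\pm|\le C\ell(1/r)$.
\end{proof}

\begin{lemma}\label{pair}
In Lemma~\ref{twoterm} assume also that $r/M^2\ge\pi/\rho$. Then the following
statements hold.
\begin{enumerate}[I.]
\item The unordered pairs $\{|A_+|,|A_-|\}$ and $\{|B_+|,|B_-|\}$ agree up to
$2\eta$, in the sense that their sums, and also the absolute values of their
differences, differ by at most $2\eta$.
\item If $|A_+|-|A_-|>3\eta$, then $a(\lambda u)$ or $b(\lambda u)$ has no zero
in the disc $|\lambda-ir|\le r/M^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part I:} As $s$ runs through $[r-r/M^2,r+r/M^2]$, the quantity
$|A_+e^{i\rho s}+A_-e^{-i\rho s}|$ has maximum $|A_+|+|A_-|$ and minimum
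$\bigl||A_+|-|A_-|\bigr|$. The same applies to $B_\pm$. Now use
$|\Phi(is)|=|\Psi(is)|$, \eqref{approxF} and \eqref{approxG}.

\emph{Part II:} Let $\Delta_+$ and $\Delta_-$ be the closed right and left
halves of the disc. By \eqref{approxF}, $F(\lambda u)\ne0$ on $\Delta_+$. So
neither $a(\lambda u)$ nor $b(\lambda u)$ vanishes there. By Part~I,
$\bigl||B_+|-|B_-|\bigr|>\eta$. Hence, by \eqref{approxG}, the function
$G(\lambda u)=a(\lambda u)b(-\lambda u)$ has no zero in $\Delta_-$ or has no
zero in $\Delta_+$.

In the first case $a(\lambda u)$ has no zero in the whole disc. In the second
case $b(-\bar\lambda u)=\overline{b(-\lambda u)}\ne0$ for
$\lambda\in\Delta_+$. As $\lambda\mapsto-\bar\lambda$ maps $\Delta_+$ onto
$\Delta_-$, the function $b(\lambda u)$ has no zero in the whole disc.
\end{proof}

To measure the imbalance of the amplitudes we define, for $\xi=ru$ with $r>0$
and $u\in\Sph$,
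\[
  Q(\xi):=\re\bigl(\Phi'(ir)\overline{\Phi(ir)}\bigr)
  =\re\Bigl(\bigl(\sprod{u}{\nabla F(i\xi)}-c_K(u)F(i\xi)\bigr)
     \overline{F(i\xi)}\Bigr).
\]
We also introduce the odd signed measure
\[
  \nu:=w^2\rho\,(S_K-S_{-K})
\]
on $\Sph$, where $w$ belongs to the seminorm of $K$. The next lemma is a form,
for convex curves, of an asymptotic Plancherel formula of Agmon and
H\"ormander \cite{AH}.

\begin{lemma}\label{energy}
Let $\chi$ be continuous on $\Sph$, and let $\psi$ be continuous with compact
support in $(0,\infty)$. Then
\[
  \lim_{R\to\infty}\frac1R\int_0^\infty\!\!\int_{\Sph}
    \psi(r/R)\,\chi(u)\,Q(ru)\dd u\;r\dd r
  =2\pi\int_0^\infty\psi(s)\dd s\int_{\Sph}\chi\dd\nu .
\]
\end{lemma}

\begin{proof}
For a bounded real Borel function $p$ on $\bd K$ put
$\hat p(\xi):=\int e^{i\sprod\xi x}p(x)\dd\Hm(x)$. We claim that, for any two
such functions $p,q$ and each continuous $\phi$ with compact support in
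$\real^2$,
\begin{equation}\label{planch}
  \lim_{R\to\infty}\frac1R\int\phi(\xi/R)\,\hat p(\xi)\,
    \overline{\hat q(\xi)}\dd\xi
  =2\pi\int_{\bd K}p\,q\int_\real\phi(sn)\dd s\dd\Hm .
\end{equation}
Let $\phi$ be smooth, and put
$\tilde\phi(z):=\int e^{i\sprod\xi z}\phi(\xi)\dd\xi$. The expression under the
limit equals
\[
  \int p(x)\Bigl(R\int\tilde\phi(R(x-y))\,q(y)\dd\Hm(y)\Bigr)\dd\Hm(x).
\]
The bracket is uniformly bounded, because $\tilde\phi$ decays rapidly and
$\bd K$ has length at most $2\pi t$ in any disc of radius $t$. Almost every $x$
is a Lebesgue point of $q$ at which $\bd K$ has a tangent. At such a point the
bracket tends to
\[
  q(x)\int_\real\tilde\phi(s\Rot n)\dd s=2\pi q(x)\int_\real\phi(sn)\dd s .
\]
Dominated convergence gives \eqref{planch}. In particular
$R^{-1}\int_{|\xi|\le tR}|\hat p|^2\dd\xi$ remains bounded as $R\to\infty$, for
each $t$. So \eqref{planch} extends to continuous $\phi$ by uniform
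approximation and the Cauchy--Schwarz inequality.

Apply \eqref{planch} to each term in the definition of $Q$, with $q=w(n)$ and
with $p=x_kw(n)$, $k=1,2$, or $p=w(n)$. The limit in the lemma becomes
\[
  2\pi\int_0^\infty\psi(s)\dd s\int_{\bd K}w(n)^2
  \sum_{u=\pm n}\chi(u)\bigl(\sprod xu-c_K(u)\bigr)\dd\Hm(x).
\]
Here $\sprod xu-c_K(u)=\pm\rho(n)$ for $u=\pm n$. So the last integral equals
$\int\chi\dd\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{discs}]
Since $K$ is not centrally symmetric, $S_K-S_{-K}$ is a nonzero odd measure
with centroid $o$. Such a measure is not concentrated on a pair of antipodal
points. Hence $\nu\ne0$. Being odd, $\nu$ has a nonzero positive part, and it
is absolutely continuous with respect to $S_Z$. By the differentiation theorem
for measures there are $u_0\in\Sph$ and $\kappa>0$ such that
$\nu(I)\ge\kappa S_Z(I)>0$ for all sufficiently short closed arcs $I$ centered
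at $u_0$.

We prove (Z) with $\eps=M^{-2}$, where $M\ge2$ will be chosen independently of
$\sigma$. Given $\sigma>0$, let $\chi$ be a tent function centered at $u_0$
whose support is a sufficiently short arc in $\{u:|u-u_0|\le\sigma\}$.
Integration over its level sets gives
\begin{equation}\label{asym}
  \int\chi\dd\nu\ge\kappa\int\chi\dd S_Z>0 .
\end{equation}
Let $\psi\ge0$ be continuous, supported in $[1,1+\sigma]$, with integral $1$.

Suppose that the conclusion of (Z) fails, for this $\sigma$, for arbitrarily
large $R$. Consider such an $R$, a regular $u\in\supp\chi$, and
$r\in[R,(1+\sigma)R]$. If $R$ is large, Lemma~\ref{pair} shows that
\[
  |A_+|-|A_-|\le3\eta .
\]
Cauchy's estimate, applied to \eqref{approxF} on the disc $|\lambda-ir|\le1$,
gives
\[
  \bigl|\Phi'(ir)-\rho\,(A_+e^{i\rho r}-A_-e^{-i\rho r})\bigr|\le C\eta .
\]
We have $|A_\pm|\le C_0\ell(1/r)$, and $\eta\le C_0\ell(1/r)$ by
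\eqref{concave}. Multiplying the approximations of $\Phi'(ir)$ and
$\overline{\Phi(ir)}$ and taking real parts, we obtain
\[
  Q(ru)\le\rho\,(|A_+|^2-|A_-|^2)+C\eta\,\ell(1/r)
  \le\frac CM\,\ell(u,M/r)\,\ell(u,1/r).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{caps}, for large $r$,
\[
  \int\chi(u)\,\ell(u,M/r)\,\ell(u,1/r)\dd u
  \le\frac{9\sqrt M}{r}\int\chi\dd S_Z .
\]
Consequently
\[
  \frac1R\int_0^\infty\!\!\int_{\Sph}\psi(r/R)\,\chi(u)\,Q(ru)\dd u\;r\dd r
  \le\frac{C_2}{\sqrt M}\int\chi\dd S_Z ,
\]
where $C_2$ depends only on $K$, $L$ and the seminorms. Let $R\to\infty$
through the values under consideration. Lemma~\ref{energy} and \eqref{asym}
give $2\pi\kappa\le C_2/\sqrt M$. Choosing $M>(C_2/(2\pi\kappa))^2$ at the
outset, we reach a contradiction. This proves Proposition~\ref{discs}, and with
it Theorem~\ref{main}.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AH} S.~Agmon and L.~H\"ormander, \emph{Asymptotic properties of
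solutions of differential equations with simple characteristics}, J. Analyse
Math. \textbf{30} (1976), 1--38.

\bibitem{AB09} G.~Averkov and G.~Bianchi, \emph{Confirmation of Matheron's
conjecture on the covariogram of a planar convex body}, J. Eur. Math. Soc.
\textbf{11} (2009), 1187--1202; arXiv:0711.0572.

\bibitem{AB15} G.~Averkov and G.~Bianchi, \emph{Covariograms generated by
valuations}, Int. Math. Res. Not. (2015), 9277--9329; arXiv:1307.1529.

\bibitem{Bi05} G.~Bianchi, \emph{Matheron's conjecture for the covariogram
problem}, J. London Math. Soc. (2) \textbf{71} (2005), 203--220.

\bibitem{Bi16} G.~Bianchi, \emph{The covariogram and Fourier--Laplace transform
in $\C^n$}, Proc. London Math. Soc. (3) \textbf{113} (2016), 1--23.

\bibitem{Bi23} G.~Bianchi, \emph{The covariogram problem}, in: Harmonic
Analysis and Convexity, De Gruyter, Berlin, 2023, 37--82.

\bibitem{BSV} G.~Bianchi, F.~Segala, and A.~Vol\v{c}i\v{c}, \emph{The solution
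of the covariogram problem for plane $\mathcal C^2_+$ convex bodies},
J. Differential Geom. \textbf{60} (2002), 177--198.

\bibitem{Hor83} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators II}, Springer, Berlin, 1983.

\bibitem{Hor94} L.~H\"ormander, \emph{Notions of Convexity}, Birkh\"auser,
Boston, 1994.

\bibitem{JP} P.~Jaming and S.~P\'erez-Esteva, \emph{The phase retrieval problem
for solutions of the Helmholtz equation}, Inverse Problems \textbf{33} (2017),
105007.

\bibitem{Kob} T.~Kobayashi, \emph{Asymptotic behaviour of the null variety for
a convex domain in a non-positively curved space form}, J. Fac. Sci. Univ.
Tokyo Sect. IA Math. \textbf{36} (1989), 389--478.

\bibitem{LG} P.~Lelong and L.~Gruman, \emph{Entire Functions of Several Complex
Variables}, Springer, Berlin, 1986.

\bibitem{LLSY} Y.~Liu, X.~Lu, Q.~Sun, and K.~Yang, \emph{A solution to the
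covariogram problem in $\real^3$}, arXiv:2612.06120 (2026).

\bibitem{Mat} G.~Matheron, \emph{Le covariogramme g\'eom\'etrique des compacts
convexes de $\real^2$}, Technical Report N-2/86/G, Centre de
G\'eostatistique, \'Ecole Nationale Sup\'erieure des Mines de Paris, 1986.

\bibitem{Nag} W.~Nagel, \emph{Orientation-dependent chord length distributions
characterize convex polygons}, J. Appl. Probab. \textbf{30} (1993), 730--736.

\bibitem{Pod} A.~N.~Podkorytov, \emph{On the asymptotics of the Fourier
transform on a convex curve}, Vestnik Leningrad Univ. Math. \textbf{24} (1991),
57--65.

\bibitem{Ros} J.~Rosenblatt, \emph{Phase retrieval}, Comm. Math. Phys.
\textbf{95} (1984), 317--343.

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{Tor} S.~Torquato, \emph{Random Heterogeneous Materials}, Springer, New
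York, 2002.

\end{thebibliography}
\end{document}
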